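\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathcal{Z}}
\def\B{\mathcal{B}}
\def\U{\mathcal{U}}
\def\I{\mathcal{I}}
\def\Sy{\mathcal{S}}
\def\Nb{\mathbf{N}}
\def\Tr{\mathrm{Tr}}
\def\Id{\mathrm{Id}}
\def\Real{\mathrm{Re}}
\def\mf{\mathrm{mf}}
\def\e{\varepsilon}

\begin{document}
\title{Mean field limit for bosons by Wigner measures: the optimal compactness
condition, and singular interactions without energy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the mean field limit of bosonic states on which nothing is assumed
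beyond a tight particle density. For bounded multi-particle interactions we give
a necessary and sufficient condition for all Wigner measures to be transported by
the Hartree flow. It is strictly weaker than the compactness assumed by Liard and
Pawilowski, and strictly stronger than weak continuity of the flow. For
Schr\"odinger operators with singular pair potentials, including the scaling
critical class $L^{d/2}$ for $d\geq3$ and the delta interaction for $d=1$, we
prove that transport holds if and only if the potential vanishes at infinity in
the sense of distributions. No bound on the kinetic energy is required. It is
replaced by a smoothing estimate for the interacting many-body dynamics which is
uniform in the number of particles.
\end{abstract}

\section{Introduction}

This paper concerns a gas of many weakly interacting bosons. When the number of
particles grows, its linear dynamics is expected to reduce to a nonlinear Hartree
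equation on the one-particle space. For condensed initial data this goes back to
Hepp \cite{Hep} and Spohn \cite{Spo}. For arbitrary data the natural statement is
that the Wigner measures of Ammari and Nier \cite{AN1} are transported by the
Hartree flow.

A Wigner measure is a weak limit. It does not record the particles that escape to
infinity in position or in momentum, although these may still act on the others.
The known theorems deal with this in three ways. One may forbid any loss of mass:
this is the (PI) condition of \cite{AN2}, under which all bounded pair
interactions are allowed. One may assume that the interaction is compact: Liard
and Pawilowski \cite[Theorem 1.2]{LP} then treat all states with a bounded moment
of the number operator. Finally, one may bound the kinetic energy and assume
relative compactness, as in the work of Ammari and Nier \cite{AN3}, Liard
\cite{Lia} and Rouffort \cite{Rou} on singular interactions.

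Without an energy bound, the results that we know for singular potentials concern
condensed data and milder singularities. Fr\"ohlich, Knowles and Schwarz
\cite{FKS} and Hott \cite{Hot} reach the Coulomb singularity with $L^2$ data. The
estimate of Knowles and Pickl \cite{KP} for potentials in $L^2+L^\infty$ involves
only space-time norms of the Hartree solution, but their treatment of stronger
singularities needs regular solutions. The derivations of the cubic Schr\"odinger
equation from the delta interaction in \cite{AB,Lia,Ros} use data of finite
energy.

We have two aims. The first is to determine exactly which bounded interactions
satisfy the conclusion of \cite{LP}. The second is to obtain the same conclusion,
for the same states, with singular potentials.

\bigskip
Let $\Z$ be a separable complex Hilbert space, $\B_R=\{z\in\Z:|z|^2\leq R\}$, and
$\Gamma_s(\Z)=\bigoplus_n\bigvee^n\Z$ the symmetric Fock space. We denote by
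$\Sy_n$ the projection of $\Z^{\otimes n}$ onto $\bigvee^n\Z$. The scaling is that
of \cite{LP}:
\[
[a(\xi),a^*(\xi')]=\e\langle\xi,\xi'\rangle,\qquad
\Nb_{|\bigvee^n\Z}=\e n,\qquad W(\xi)=e^{i(a(\xi)+a^*(\xi))/\sqrt2}.
\]
The space $\mathcal P_{p,q}$ consists of the polynomials
$b(z)=\langle z^{\otimes q},\tilde bz^{\otimes p}\rangle$ with a bounded kernel
$\tilde b:\bigvee^p\Z\to\bigvee^q\Z$. Their Wick quantization is recalled in
Appendix~\ref{app.wick}. The Hamiltonian is
\[
H_\e=\mathrm d\Gamma(A)+Q^{Wick},\qquad
Q(z)=\sum_{\ell=2}^r\langle z^{\otimes\ell},\tilde Q_\ell z^{\otimes\ell}\rangle .
\]
A normal state evolves as
$\varrho_\e(t)=e^{-itH_\e/\e}\varrho_\e e^{itH_\e/\e}$, and $\Phi(t)$ is the flow
of
\begin{equation}\label{hartree}
i\partial_tz=Az+F(z),\qquad F=\partial_{\bar z}Q .
\end{equation}

\begin{dfn}
Let $(\varrho_\e)_{\e\in\mathcal E}$ be normal states, where
$\mathcal E\subset(0,1)$ accumulates at $0$. The family is \emph{tight} if
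$\sup_\e\Tr[\varrho_\e1_{\Nb>R}]\to0$ as $R\to\infty$, and \emph{$R$-localized}
if $\Tr[\varrho_\e1_{\Nb>R}]=0$ for all $\e$. It \emph{has the Wigner measure}
$\mu$, a Borel probability measure on $\Z$, if
\[
\lim_{\e\to0}\Tr[\varrho_\e W(\sqrt2\pi\xi)]
=\int_\Z e^{2i\pi\Real\langle\xi,z\rangle}d\mu(z)\quad\text{for all }\xi\in\Z .
\]
We say that {\bf(P)} holds if, for every tight family having a Wigner measure
$\mu_0$ and every $t\in\R$, the family $(\varrho_\e(t))$ has the Wigner measure
$\Phi(t)_*\mu_0$. The same property for $R$-localized families is denoted by
{\bf(P$_R$)}.
\end{dfn}

The bound $\Tr[\varrho_\e\Nb^\delta]\leq C$ used in \cite{LP} implies tightness.
Thus the main theorem of \cite{LP} is contained in the statement that (P) holds
when all the $\tilde Q_\ell$ are compact.

To state the optimal condition, we associate with $b\in\mathcal P_{p,q}$ the
numbers
\[
\beta_n(b)=\|\Sy_{n+q}(\tilde b\otimes\Id^{\otimes n})\Sy_{n+p}\|,\qquad
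\|b\|_{\mf}=\lim_{n\to\infty}\beta_n(b).
\]
The sequence $\beta_n(b)$ is non-increasing, because
$\Sy_{k+1}=\Sy_{k+1}(\Sy_k\otimes\Id)$. Testing on tensor powers gives
\begin{equation}\label{norms}
\sup_{|z|\leq1}|b(z)|\leq\|b\|_{\mf}\leq\|\tilde b\| .
\end{equation}
We call $b$ \emph{mf-compact} if it is a limit, for the norm $\|\cdot\|_{\mf}$,
of elements of $\mathcal P_{p,q}$ with compact kernels. We call it \emph{compact
on average} if
\[
(J_hb)(z)=\int_0^hb(e^{-i\sigma A}z)\,d\sigma
\]
is mf-compact for every $h>0$. Finally, the force in the direction $\xi$ is
\[
b_\xi(z)=\langle\xi,F(z)\rangle=\sum_{\ell=2}^rb_{\ell,\xi}(z),\qquad
b_{\ell,\xi}(z)=\ell\,\langle\xi\otimes z^{\otimes(\ell-1)},
\tilde Q_\ell z^{\otimes\ell}\rangle .
\]
The \emph{bounded model} is defined by the first of the next two assumptions.

\medskip\noindent
{\bf(A1)} \emph{$A$ is self-adjoint and each $\tilde Q_\ell$ is bounded and
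self-adjoint.}

\smallskip\noindent
{\bf(A2)} \emph{For all $\ell\in\{2,\dots,r\}$ and $\xi\in\Z$, the polynomial
$b_{\ell,\xi}$ is compact on average.}

\begin{thm}\label{th.bounded}
Under {\rm(A1)}, property {\rm(P)} holds if and only if {\rm(A2)} holds.
\end{thm}

Condition (A2) is linear in $Q$ and involves only the free evolution. It holds for
compact interactions. Section~\ref{se.ex} shows that the theorem becomes false if
$\|\cdot\|_{\mf}$ is replaced by either of the other two norms in \eqref{norms}.

In the \emph{Schr\"odinger model}, $\Z=L^2(\R^d)$, $A=-\Delta$, $r=2$ and
$\tilde Q_2=\frac12V(x_1-x_2)$. Then
\[
\e^{-1}H_\e^{(n)}=-\sum_{i=1}^n\Delta_i+\e\sum_{i<j}V(x_i-x_j),\qquad
F(z)=(V*|z|^2)z ,
\]
where $H^{(n)}_\e$ is the restriction of $H_\e$ to $\bigvee^n\Z$. Let $X$ be the
space of finite measures if $d=1$, a space $L^m$ with $1<m<\infty$ if $d=2$, and
the weak space $L^{d/2,\infty}$ if $d\geq3$. The model is defined by (A3) below.

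\medskip\noindent
{\bf(A3)} \emph{$V=V_1+V_2$, where $V_1\in X$ and $V_2\in L^\infty$ are real and
even.}

\smallskip\noindent
{\bf(A4)} \emph{For every $\varphi\in C_c^\infty(\R^d)$, $(V*\varphi)(x)\to0$ as
$|x|\to\infty$.}

\medskip
If $d\leq2$, every $R>0$ is called \emph{admissible}. If $d\geq3$, $R$ is
admissible when the splitting can be chosen with $R\|V_1\|_X\leq c_d$, where
$c_d>0$ is a constant depending only on $d$, fixed in Section~\ref{se.dyn}. In
particular every $R$ is admissible for $V\in L^{d/2}+L^\infty$.

\begin{thm}\label{th.sing}
Consider the Schr\"odinger model under {\rm(A3)}.\\
(i) If every $R$ is admissible, then {\rm(P)} holds if and only if {\rm(A4)}
holds.\\
(ii) If $R$ is admissible and {\rm(A4)} holds, then {\rm(P$_R$)} holds.
\end{thm}

Part (i) applies to $\lambda|x|^{-\alpha}$ with $0<\alpha<\min(2,d)$, and to
$\lambda\delta$ in dimension one, for all $\lambda\in\R$. Part (ii) applies to
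$\lambda|x|^{-2}$ when $d\geq3$ and $|\lambda|R$ is small. For these potentials
the theorem removes the energy bound of \cite{AN3,Lia,Rou}. It does not address
the external fields and other kinetic energies covered by \cite{Lia,Rou}, and it
gives no rate of convergence.

Both results can be read on reduced density matrices.

\begin{cor}
Assume {\rm(P$_1$)} in either model, and let $\e=1/n$. Let $\gamma_n^{(p)}(t)$ be
the $p$-particle density matrices, of trace one, of an evolved state on
$\bigvee^n\Z$. Let $\mu$ be a probability measure on $\B_1$. If the weak-$*$
convergence
\[
\gamma_n^{(p)}(t)\longrightarrow
\int|(\Phi(t)z)^{\otimes p}\rangle\langle(\Phi(t)z)^{\otimes p}|\,d\mu(z)
\quad\text{for all }p
\]
holds at $t=0$, then it holds for every $t$. It holds in trace norm if $\mu$ is
carried by the unit sphere.
\end{cor}
\begin{proof}
Wick monomials with $p\neq q$ have zero expectation in these states. By (W2) in
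Appendix~\ref{app.wig}, the initial Wigner measure is therefore the average of
$\mu$ under $z\mapsto e^{i\alpha}z$. The flow commutes with these maps, so (P$_1$)
and (W2) give the first claim. The flow also preserves the norm, and weak-$*$
convergence of positive operators together with convergence of their traces
implies convergence in trace norm.
\end{proof}

In particular, the one-dimensional cubic Schr\"odinger equation, and the
mass-critical Hartree equation with small coupling, are obtained from the
many-body dynamics for every normalized initial datum in $L^2$.

The proofs proceed as follows.
\begin{enumerate}
\item We compare the dynamics with the one in which a few particles move freely.
For singular potentials this gives a smoothing estimate uniform in $n$, by
induction on the number of interacting pairs.
\item The same comparison allows us to replace the force by its average along the
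free flow. For this average, mf-compactness is exactly what is needed to pass to
the limit.
\item The limit measures solve a Liouville equation. They are superpositions of
solutions of \eqref{hartree}, which are unique. A truncation then takes us from
localized to tight families.
\item Necessity follows from short time expansions.
\end{enumerate}
Step 3 follows the strategy of \cite{AN3,LP,AL}. In step 1, the commutation
argument behind \eqref{disp} goes back to Iorio and O'Carroll \cite{IO}, and the
endpoint summation is modelled on Keel and Tao \cite{KT}. Strichartz estimates for
a fixed number of particles and small potentials were proved by Hong \cite{Hon};
see also Yajima \cite{Yaj}. For $p=q$ the numbers $\beta_n$ are a version of the
symmetric extension hierarchy of \cite{DPS}. Example 2 exploits the gap between
extendible and separable states in high dimension, which is well known in quantum
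information theory (see \cite{CSW}).

\section{Quantum and mean-field dynamics}\label{se.dyn}

From now on $R$ is fixed, and is admissible in the Schr\"odinger model. Constants
may depend on $R$, on a final time $T$, on the model and on the test vectors, but
never on $\e$ or $n$. We treat $t\geq0$. Changing the sign of the Hamiltonian
affects none of the hypotheses or estimates, and gives negative times.

In the Schr\"odinger model put $m=1$ if $d=1$ and $m=d/2$ if $d\geq3$, and let
$\theta=4m/d\geq2$. Define
\[
Y=L^\infty,\ L^{m^*},\ L^{m^*,2}\quad\text{and}\quad
Y'=L^1,\ L^{(m^*)'},\ L^{(m^*)',2}\qquad\text{for }d=1,\ d=2,\ d\geq3,
\]
where $m^*=2m/(m-1)$ and $L^{\cdot,2}$ denotes a Lorentz space. For a bounded
function $w$ we write $[w]=\||w|^2\|_X^{1/2}$ and $w_{ij}=w(x_i-x_j)$. H\"older's
inequality gives
\begin{equation}\label{holder}
\|wz\|_2\leq C[w]\|z\|_Y,\qquad
\iint|V_1|(x-y)|z(x)|^2|z'(y)|^2\leq C\|V_1\|_X\|z\|_Y^2\|z'\|_2^2 .
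\end{equation}
When $d\geq2$ we move $V_11_{|V_1|\leq1}$ into $V_2$. Hence \emph{$V_1$ is a
finite measure in every dimension}. We fix an even mollifier $\chi_\eta\geq0$ of
width $\eta$, smooth and compactly supported.

\subsection{Self-adjoint realization and space-time estimates}

In the bounded model $H_\e^{(n)}$ is a bounded perturbation of the free
Hamiltonian. In the Schr\"odinger model let $\e n\leq R$. By \eqref{holder} and
the Sobolev embedding of $H^1$ in $Y$, the interaction is form bounded by the
kinetic energy with relative bound at most $1/2$. This uses the smallness of $c_d$
if $d\geq3$. So $H_\e^{(n)}$ is self-adjoint with form domain $H^1$. The same form
bound holds uniformly for $V_1*\chi_\eta$. Moreover
$(V_1*\chi_\eta)_{ij}\to(V_1)_{ij}$ strongly from $H^1$ to $H^{-1}$, by continuity
of translations. By the resolvent identity, the resolvents and hence the unitary
groups converge strongly as $\eta\to0$.

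Write $U^{(n)}(t)=e^{-itH_\e^{(n)}/\e}$ and $\psi(t)=U^{(n)}(t)\psi$ for
$\psi\in\bigvee^n\Z$. The evolution in which the first $p$ particles are free is
\[
U_p(t)=(e^{-itA})^{\otimes p}\otimes U^{(n-p)}(t).
\]
In the bounded model, the terms of $\e^{-1}H_\e^{(n)}$ which couple one of these
particles to others have total norm at most
$p\sum_\ell\ell R^{\ell-1}\|\tilde Q_\ell\|$. Therefore
\begin{equation}\label{freebdd}
\|\psi(\sigma)-U_p(\sigma)\psi\|\leq C_p\,\sigma\|\psi\|\qquad(\e n\leq R).
\end{equation}
The next proposition is the substitute for this bound in the Schr\"odinger model.
For $d=1$ we need a mollification in the relative coordinate,
\[
\Pi_\kappa=\int\chi_\kappa(\alpha)S_\alpha\,d\alpha,\qquad
(S_\alpha\psi)(x_1,x_2,\dots)=\psi(x_1+\tfrac\alpha2,x_2-\tfrac\alpha2,\dots).
\]

\begin{prop}\label{pr.smooth}
In the Schr\"odinger model, let $\e n\leq R$ and $\psi\in\bigvee^n\Z$. For every
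bounded $w$ with $[w]<\infty$ and all $\sigma,\kappa\in(0,1]$,
\begin{align}
\int_0^T\|w_{12}\psi(t)\|^2dt&\leq C[w]^2\|\psi\|^2,\label{smooth}\\
\int_0^T\|\psi(s+\sigma)-U_p(\sigma)\psi(s)\|^2ds
&\leq C_p\,\sigma\|\psi\|^2,\label{free}\\
\int_0^T\|w_{12}(1-\Pi_\kappa)\psi(t)\|^2dt
&\leq C\kappa^{1/2}[w]^2\|\psi\|^2\qquad\text{if }d=1.\label{hold1}
\end{align}
\end{prop}

\begin{proof}
By the approximation above it suffices to treat bounded $V_1$, with constants
depending on the potential only through $\|V_1\|_X$ and $\|V_2\|_\infty$. Put
$v=|V_1|^{1/2}$.

\smallskip\noindent
{\bf a) The induction.} Let $c=(c_{ij})$ be any symmetric $n\times n$ matrix with
nonnegative entries, zero diagonal and row sums at most $R$. On the full space
$L^2(\R^{dn})$ consider
\[
\U_c(t)=\exp\Big(-it\Big(-\Delta+\sum_{i<j}c_{ij}V_{ij}\Big)\Big).
\]
The Strichartz estimate in the variable $x_1-x_2$ and \eqref{holder} provide a
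constant $M_0$, depending only on $d$ and $m$, such that
\begin{equation}\label{M0}
\|w_{12}e^{it(\Delta_1+\Delta_2)}\psi\|_{L^2([0,1];L^2)}\leq M_0[w]\|\psi\| .
\end{equation}
We claim that there is $T_0\in(0,1]$, independent of $n$ and $c$, such that
\begin{equation}\label{claim}
\|w_{ij}\,\U_c(t)\psi\|_{L^2(I;L^2)}\leq2M_0[w]\|\psi\|
\end{equation}
for all $i\neq j$, all $w$, all $\psi\in L^2(\R^{dn})$ and all intervals $I$ of
length $T_0$. By the group property the position of $I$ is irrelevant. Let $M_c$
be the best constant that can replace $2M_0$ in \eqref{claim}. It is finite, by
Duhamel's formula and \eqref{M0}, because $V$ is bounded.

We argue by induction on the number of nonzero entries of $c$. Consider one pair,
say $\{1,2\}$. Let $c'$ be obtained by setting the first two rows and columns of
$c$ to zero. Then
\[
\U'(t):=\U_{c'}(t)=e^{it\Delta_1}e^{it\Delta_2}\U''(t),
\]
where $\U''$ acts on $x_3,\dots,x_n$. Thus \eqref{M0} holds for $\U'$. If $c'=c$,
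this pair needs no further argument. Otherwise \eqref{claim} holds for $\U'$ by
the induction hypothesis.

\smallskip\noindent
{\bf b) A retarded estimate.} Let $\{i,j\}$ meet $\{1,2\}$. For
$1\leq k\leq\infty$ and bounded functions $w,w'$,
\begin{equation}\label{disp}
\|w_{12}\,\U'(t)\,w'_{ij}\|\leq C|t|^{-d/(2k)}\|w\|_{2k}\|w'\|_{2k}.
\end{equation}
If $\{i,j\}=\{1,2\}$, this is the dispersive estimate in $x_1-x_2$. If $i=1$ and
$j\geq3$, then $\U''$ commutes with $w_{12}$ and $e^{it\Delta_2}$ commutes with
$w'_{1j}$. The norm therefore equals $\|w_{12}e^{it\Delta_1}w'_{1j}\|$, and we
apply the dispersive estimate in $x_1$ with all other variables frozen. The case
$i=2$ is the same.

For $h\leq T_0$ define on $L^2([0,h];L^2)$ the operator
$(\Lambda G)(t)=\int_0^tw_{12}\,\U'(t-s)v_{ij}G(s)\,ds$. We show that
\begin{equation}\label{ret}
\|\Lambda\|\leq C\,h^{1-d/(2m)}[w][v],
\end{equation}
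with $C$ depending only on $d$ and $m$. For $d\leq2$ this follows from
\eqref{disp} with $k=m$, since $d/(2m)<1$.

Let $d\geq3$, and normalize $[w]=[v]=1$. For $k\in\mathbb Z$ let $w^k$ be the
restriction of $w$ to the set $\{2^{-k-1}<|w|\leq2^{-k}\}$, whose measure is at
most $2^{(k+1)d}$. Then
\[
[w^k]\leq1,\qquad\|w^k\|_\infty\leq2^{-k},\qquad\|w^k\|_2\leq C2^{k(d/2-1)}.
\]
Define $v^l$ likewise, and let $\Lambda_{kl}$ be the operator $\Lambda$ built from
$w^k$ and $v^l$. Split its integral at $t-s=\tau$, where
$\tau=2^{k+l+|k-l|/2}$. By the $L^2$-weight case of \eqref{disp}, the part
$t-s>\tau$ has norm at most
\[
C2^{(k+l)(d/2-1)}\tau^{1-d/2}\leq C2^{-|k-l|/4}.
\]
Consider the part $t-s\leq\tau$. If $l\geq k$, the Cauchy--Schwarz inequality in
$s$, followed by \eqref{claim} for $w^k_{12}\U'$ in the variable $t$, bounds its
norm by $2M_0\tau^{1/2}2^{-l}$. If $k>l$, the same argument for the adjoint uses
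\eqref{claim} for $v^l_{ij}\U'$ and gives $2M_0\tau^{1/2}2^{-k}$. In both cases
the bound is $2M_02^{-|k-l|/4}$. The $w^k$ have disjoint supports, and so do the
$v^l$. Hence $\|\Lambda\|$ is at most the norm on $\ell^2(\mathbb Z)$ of the matrix
$(\|\Lambda_{kl}\|)$. Schur's test proves \eqref{ret}.

\smallskip\noindent
{\bf c) Closing the induction.} The coefficients removed from $c$ have sum at most
$2R$. Write $V_1=v\cdot\mathrm{sgn}(V_1)v$. Duhamel's formula, \eqref{M0} and
\eqref{ret} give, with norms in $L^2([0,h];L^2)$,
\begin{equation}\label{duh}
\|w_{12}(\U_c-\U')\psi\|\leq2R[w]\Big(M_0h\|V_2\|_\infty\|\psi\|
+Ch^{1-d/(2m)}[v]\max_{i<j}\|v_{ij}\,\U_c\psi\|\Big).
\end{equation}
Choose $T_0$, and $c_d$ if $d\geq3$, such that $2RT_0\|V_2\|_\infty\leq\frac12$
and $2RCT_0^{1-d/(2m)}\|V_1\|_X\leq\frac14$. Since the pair was arbitrary, we get
$M_c\leq\frac32M_0+\frac14M_c$, that is $M_c\leq2M_0$. This proves \eqref{claim}.
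Taking $c_{ij}=\e$ for $i\neq j$ and adding finitely many intervals gives
\eqref{smooth}.

\smallskip\noindent
{\bf d) Proof of \eqref{free}.} We may assume $\sigma\leq T_0$. The group $U_p$ is
of the form $\U_c$, and the removed coefficients have sum at most $pR$. Duhamel's
formula, the dual of \eqref{claim} and the symmetry of $\psi$ yield
\[
\|\psi(s+\sigma)-U_p(\sigma)\psi(s)\|\leq pR\big(\sigma\|V_2\|_\infty\|\psi\|
+2M_0[v]\,\|v_{12}\psi\|_{L^2([s,s+\sigma];L^2)}\big).
\]
Square, integrate in $s$, and use Fubini's theorem and \eqref{smooth}.

\smallskip\noindent
{\bf e) Proof of \eqref{hold1}.} In the variable $x_1-x_2$, the operator
$1-\Pi_\kappa$ is a Fourier multiplier whose squared modulus at frequency $k$ is
at most $C\kappa|k|$. By \eqref{kpv},
\[
\|w_{12}(1-\Pi_\kappa)\U'(t)\phi\|^2_{L^2(\R;L^2)}\leq C\kappa[w]^2\|\phi\|^2 .
\]
On an interval $I=[s,s+h]$ with $h\leq T_0$, write
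$\psi(t)=\U'(t-s)\psi(s)+\psi^\sharp(t)$. By \eqref{duh},
\[
\|w_{12}\psi^\sharp\|_{L^2(I;L^2)}\leq
C[w]\big(h\|\psi\|+h^{1/2}\|v_{12}\psi\|_{L^2(I;L^2)}\big).
\]
The same bound holds for $w_{12}(1-\Pi_\kappa)\psi^\sharp$, because
$w_{12}S_\alpha=S_\alpha\,w(x_1-x_2-\alpha)$. Sum the squares over consecutive
intervals and use \eqref{smooth}. The left side of \eqref{hold1} is then at most
$C[w]^2(\kappa/h+h)\|\psi\|^2$. Take $h=T_0\kappa^{1/2}$.
\end{proof}

By \eqref{freebdd}, estimate \eqref{free} is also true in the bounded model.

We next approximate the singular force by bounded kernels. Fix
$\xi\in C_c^\infty$ and set $(\tau_u\psi)(y,x_3,\dots)=\psi(y+u,y,x_3,\dots)$. For
a finite measure or a bounded function $\nu$, put
\[
(B[\nu]\psi)(y)=\int\overline{\xi(y+u)}\,(\tau_u\psi)(y)\,\nu(du).
\]
The kernel of $b_\xi$ is $\tilde b_\xi=B[V]$, defined on $H^1$. For bounded $\nu$
we have $\|B[\nu]\|\leq\|\nu\|_\infty\|\xi\|_2$. For a finite measure of total
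variation $\|\nu\|$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\|(B[\nu]\otimes\Id)\psi\|^2\leq
\|\xi\|_\infty^2\|\nu\|\int\|\tau_u\psi\|^2\,|\nu|(du).
\end{equation}
Define $b_\xi^\kappa\in\mathcal P_{2,1}$ by the kernel
\[
\tilde b^\kappa_\xi=B[V-\nu_\kappa],\quad\nu_\kappa=V_11_{|V_1|>1/\kappa}
\quad(d\geq2),\qquad
\tilde b^\kappa_\xi=B[V_2]+B[V_1]\Pi_\kappa\quad(d=1).
\]
It is bounded; for $d=1$ this follows from
$\|\tau_u\Pi_\kappa\|\leq\|\chi_\kappa\|_2$.

\begin{lm}\label{lm.force}
There is $\delta(\kappa)$, tending to $0$ with $\kappa$, such that for
$\e n\leq R$ and $\psi\in H^1\cap\bigvee^n\Z$,
\[
\int_0^T\|(\tilde b_\xi\otimes\Id)\psi(t)\|^2dt\leq C\|\psi\|^2,\qquad
\int_0^T\|((\tilde b_\xi-\tilde b_\xi^\kappa)\otimes\Id)\psi(t)\|^2dt
\leq\delta(\kappa)\|\psi\|^2 .
\]
\end{lm}
\begin{proof}
Note that $\|w_{12}\psi\|^2=\int|w(u)|^2\|\tau_u\psi\|^2du$. For $d\geq2$,
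\eqref{smooth} extends to $w=|V_1|^{1/2}$ by monotone convergence. Then \eqref{CS}
gives the second bound with $\delta(\kappa)=C\|\nu_\kappa\|\to0$. For $d=1$,
$\psi(t)$ is bounded in $H^1$, so that
$u\mapsto\int_0^T\|\tau_u(1-\Pi_\kappa)\psi(t)\|^2dt$ is continuous. By
\eqref{hold1} this function is bounded by $C\kappa^{1/2}\|\psi\|^2$, and \eqref{CS}
applies again. The first bound follows from the second with $\kappa=1$.
\end{proof}

\subsection{The nonlinear (Hartree) equation}

Fix an orthonormal basis $(e_j)$ of $\Z$ whose span $D$ is a core for $A$. In the
Schr\"odinger model we take $D\subset C_c^\infty$, dense in $H^{d+2}$. In that
model we write $F_i(z)=(V_i*|z|^2)z$ and
\[
\I(z)=\iint|V_1|(x-y)|z(x)|^2|z(y)|^2\quad(d\geq2),\qquad
\I(z)=\|z\|_4^4\quad(d=1).
\]
In the bounded model we set $\I=0$. The Cauchy--Schwarz inequality and
\eqref{holder} give
\begin{equation}\label{F1}
\|F_1(z)\|_{Y'}\leq C\,\I(z)^{1/2}\qquad(z\in\B_R).
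\end{equation}
Hence $b_\xi(z)$ is defined whenever $\xi\in D$ and $\I(z)<\infty$. We set it
equal to $0$ where $\I=\infty$.

\begin{prop}\label{pr.flow}
In both models, \eqref{hartree} has a global, norm preserving flow of continuous
maps $\Phi(t)$ on $\B_R$. Let $z:[0,T]\to\B_R$ be weakly continuous, with
$\int_0^T\I(z(t))dt<\infty$ and
\begin{equation}\label{weak}
\langle\xi,z(t)\rangle=\langle\xi,z(0)\rangle
-i\int_0^t\big(\langle A\xi,z(s)\rangle+b_\xi(z(s))\big)ds\qquad(\xi\in D).
\end{equation}
Then $z(t)=\Phi(t)z(0)$.
\end{prop}
\begin{proof}
In the bounded model $F$ is Lipschitz on balls and $\langle z,F(z)\rangle$ is
real, which gives the flow. Since $D$ is a core, \eqref{weak} implies Duhamel's
formula, and Gronwall's lemma gives uniqueness.

In the Schr\"odinger model, the Cauchy--Schwarz inequality and \eqref{holder} bound
$\iint|V_1|(x-y)|z_1z_2|(x)|z_3z_4|(y)$ by $C\|V_1\|_X$ times the $Y$ norms of any
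two of the $z_i$ and the $L^2$ norms of the other two. Consequently, on $\B_{4R}$,
\begin{equation}\label{lip}
\begin{aligned}
\|F_1(z)-F_1(z')\|_{Y'}&\leq CR\|V_1\|_X\|z-z'\|_Y,\\
\|F_2(z)-F_2(z')\|_2&\leq CR\|V_2\|_\infty\|z-z'\|_2 .
\end{aligned}
\end{equation}
Let $\Sigma_h=C([0,h];L^2)\cap L^\theta([0,h];Y)$. By \eqref{stri}, the Duhamel
map is Lipschitz for the norm of $\Sigma_h$, on curves in $\B_{4R}$, with constant
\[
CR\big(\|V_1\|_Xh^{1-2/\theta}+\|V_2\|_\infty h\big).
\]
This is as small as we wish for small $h$ and, if $d\geq3$, small $c_d$. The
contraction principle gives existence, uniqueness in $\Sigma_h$ and Lipschitz
dependence on the data, with $h$ uniform on $\B_R$. The pairing
$\langle z,F(z)\rangle$ is real and integrable in time, so the usual
regularization shows that $|z(t)|$ is constant. The solution is therefore global.

If $z$ is as in the statement, then \eqref{F1} gives
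$F_1(z)\in L^2([0,T];Y')\subset L^{\theta'}([0,T];Y')$. By density, \eqref{weak}
holds for $\xi\in H^{d+2}$, so $z$ is given by Duhamel's formula. Then
$z\in\Sigma_T$ by \eqref{stri}, and uniqueness applies.
\end{proof}

\section{Propagation of Wigner measures}

A \emph{monomial} is a product of finitely many factors $\langle\xi,z\rangle$ and
$\langle z,\xi\rangle$. A \emph{cylindrical polynomial} is a linear combination of
monomials.

\subsection{The main convergence arguments}

\begin{lm}\label{lm.mf}
Let $b\in\mathcal P_{p,q}$, and consider the property
\begin{equation}\label{conv}
\lim_{\e\to0}\Tr[\varrho_\e b^{Wick}]=\int b\,d\mu
\quad\text{for every localized family with Wigner measure }\mu .
\end{equation}
(i) If $b$ is mf-compact, then \eqref{conv} holds, and $gb$ is mf-compact for
every monomial $g$.\\
(ii) If $p=q+1$ and \eqref{conv} holds, then $b$ is mf-compact.
\end{lm}
\begin{proof}
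(i) By \eqref{wick}, the norm of $b^{Wick}$ on $\bigvee^{n+p}\Z$ is
$\gamma_n\beta_n(b)$. Since $\gamma_n\to0$ with $\e$ for fixed $n$ and $p+q>0$,
\[
\limsup_{\e\to0}\|b^{Wick}1_{\Nb\leq R}\|\leq R^{(p+q)/2}\|b\|_{\mf}.
\]
Together with \eqref{norms}, this shows that \eqref{conv} is preserved under limits
in $\|\cdot\|_{\mf}$. It holds for compact kernels by (W2). The kernel of $gb$ is
the symmetrization of $\tilde g\otimes\tilde b$, so
$\|gb\|_{\mf}\leq\|\tilde g\|\|b\|_{\mf}$. This gives the last claim.

(ii) Let $P_j$ be the projection onto the span of $e_1,\dots,e_j$, and
$b_j=b-b\circ P_j$. If $b$ is not mf-compact, there is $c>0$ with
$\beta_j(b_j)\geq\|b_j\|_{\mf}\geq c$ for all $j$. Choose unit vectors
$\phi_j\in\bigvee^{j+q}\Z$ and $\psi_j\in\bigvee^{j+p}\Z$ with
$\langle\phi_j,(\tilde b_j\otimes\Id)\psi_j\rangle\geq c/2$. Let $\e_j=1/(j+p)$
and let $\varrho_j$ be the projection onto $(\phi_j+\psi_j)/\sqrt2$. This family
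is $1$-localized, and by \eqref{wick}
\begin{equation}\label{contr}
\liminf_j\Tr[\varrho_jb_j^{Wick}]\geq c/4 .
\end{equation}
Pass to a subsequence having a Wigner measure $\mu$. In the factorization
$\Gamma_s(\Z)=\Gamma_s(P_j\Z)\otimes\Gamma_s(P_j^\perp\Z)$, let $\varrho'_j$ be
the partial trace of $\varrho_j$ over the second factor, tensored with the vacuum.
This is the usual localization in Fock space (see \cite{LNR}). The new family is
$1$-localized, and
$\Tr[\varrho_j'f^{Wick}]=\Tr[\varrho_j(f\circ P_j)^{Wick}]$ for every polynomial
$f$. By (W2) it also has the Wigner measure $\mu$. Applying \eqref{conv} to both
families gives $\Tr[\varrho_jb_j^{Wick}]\to0$, which contradicts \eqref{contr}.
\end{proof}

\begin{prop}\label{pr.average}
In either model, let $(\varrho_\e)$ be $R$-localized, and suppose that
$(\varrho_\e(s))$ has a Wigner measure $\mu_s$ for every $s\geq0$. If
$b\in\mathcal P_{p,q}$ is compact on average and $g$ is a monomial, then
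\[
\lim_{\e\to0}\int_0^t\Tr[\varrho_\e(s)(gb)^{Wick}]\,ds
=\int_0^t\!\!\int gb\,d\mu_s\,ds .
\]
\end{prop}
\begin{proof}
For $f\in\mathcal P_{p',q'}$ put
\[
E_f(s,\sigma)=\Tr[\varrho_\e(s+\sigma)f^{Wick}]
-\Tr[\varrho_\e(s)(f\circ e^{-i\sigma A})^{Wick}].
\]
We claim that
\begin{equation}\label{E}
\int_0^T|E_f(s,\sigma)|\,ds\leq C\sigma^{1/2}\|\tilde f\|,\qquad\text{and}\quad
|E_f(s,\sigma)|\leq C\sigma\|\tilde f\|\ \text{ in the bounded model.}
\end{equation}
By convexity it suffices to consider a pure state with components $\psi_n$. The
first trace is then
$\sum_n\gamma_n\langle\psi_{n+q'}(s+\sigma),
(\tilde f\otimes\Id)\psi_{n+p'}(s+\sigma)\rangle$, where the $\gamma_n$ that occur
are uniformly bounded. Replace the two vectors by $U_{q'}(\sigma)\psi_{n+q'}(s)$
and $U_{p'}(\sigma)\psi_{n+p'}(s)$. The common factor $U^{(n)}(\sigma)$ cancels,
and we obtain the second trace. The errors are bounded by \eqref{free} or
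\eqref{freebdd} and the Cauchy--Schwarz inequality in $n$ and $s$. This proves
\eqref{E}.

The integrand in the proposition is uniformly bounded, so translating $s$ by
$\sigma$ changes the integral by $O(\sigma)$. Average over $\sigma\in[0,h]$ and
apply \eqref{E} to $f=gb$. The kernel of $g\circ e^{-i\sigma A}$ tends to
$\tilde g$ in norm as $\sigma\to0$. Hence, uniformly in $\e$,
\[
\int_0^t\Tr[\varrho_\e(s)(gb)^{Wick}]ds
=\int_0^t\Tr[\varrho_\e(s)(g\,h^{-1}J_hb)^{Wick}]ds+o(1)\qquad(h\to0).
\]
For fixed $h$, Lemma~\ref{lm.mf}(i) and dominated convergence show that the
integral on the right tends to $\int_0^t\!\int g\,h^{-1}J_hb\,d\mu_sds$. Finally
$h^{-1}J_hb\to b$ pointwise and boundedly on $\B_R$.
\end{proof}

\begin{lm}\label{lm.disp}
Let $\Z=L^2(\R^d)$ and $A=-\Delta$.\\
(i) If $b\in\mathcal P_{p,q}$, $q\geq1$, and $\|1_{|y|>L}\,\tilde b\|\to0$ as
$L\to\infty$, where $y\in\R^{dq}$, then $J_hb$ has a compact kernel.\\
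(ii) Under {\rm(A3)} and {\rm(A4)}, $J_hb_\xi^\kappa$ has a compact kernel for
every $\xi\in C_c^\infty$.
\end{lm}
\begin{proof}
For real $\zeta\in C_c^\infty(\R^k)$ let
$(\mathcal T\phi)(\sigma)=\zeta e^{i\sigma\Delta}\phi$, an operator from $L^2$ to
$L^2([0,h];L^2)$. It is compact. Indeed $\mathcal T1_{|\nabla|\leq L}$ is
Hilbert--Schmidt, and $\|\mathcal T1_{|\nabla|>L}\|\leq CL^{-1/2}$ by
\eqref{local}.

(i) By approximation in norm we may replace $\tilde b$ by $\zeta\tilde b$. The
kernel of $J_hb$ is then
$\int_0^he^{-i\sigma\Delta}\zeta\tilde b\,e^{i\sigma\Delta}d\sigma$, which is
$\mathcal T^*$ composed with a bounded operator.

(ii) Finite measures satisfy (A4). Hence so do $V_2$ and $V-\nu_\kappa$. For
$d=1$, the kernel $B[V_1]\Pi_\kappa$ satisfies the hypothesis of (i), because
$\xi$ has compact support and the tails of $|V_1|$ tend to zero. It remains to
treat $B=B[V']$ with $V'$ even, bounded and satisfying (A4).

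Take $\zeta=1$ on the support of $\xi$. With $P_j$ as in the proof of
Lemma~\ref{lm.mf},
\[
B=B(P_j\zeta\otimes\Id)+B((1-P_j)\zeta\otimes\Id).
\]
The first term equals
$\sum_{i\leq j}(V'*(\bar\xi e_i))(y)\,(\langle\zeta e_i|\otimes\Id)$, which
satisfies the hypothesis of (i) by (A4). The time integral of the second term has
norm at most $h^{1/2}\|B\|\,\|(1-P_j)\mathcal T\|$. This tends to $0$ as
$j\to\infty$, since $\mathcal T$ is compact.
\end{proof}

\subsection{Wigner measures for all times and their Liouville equation}

In this subsection and the next two, we assume either (A1)--(A2) or (A3)--(A4).
Let $\mathcal L$ be the derivation, acting on cylindrical polynomials with vectors
in $D$, which commutes with complex conjugation and satisfies
\[
\mathcal L\langle\xi,z\rangle=-i\big(\langle A\xi,z\rangle+b_\xi(z)\big).
\]

\begin{prop}\label{pr.liou}
Every $R$-localized sequence has a subsequence along which $\varrho_\e(t)$ has a
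Wigner measure $\mu_t$ for every $t\geq0$. These measures are carried by $\B_R$.
For all $T>0$ and all monomials $f$ with vectors in $D$,
\begin{equation}\label{liou}
\int_0^T\!\!\int\I\,d\mu_s\,ds<\infty,\qquad
\int f\,d\mu_t=\int f\,d\mu_0+\int_0^t\!\!\int\mathcal Lf\,d\mu_s\,ds .
\end{equation}
\end{prop}
\begin{proof}
{\bf a)} Changing $\varrho_\e$ by at most $\e$ in trace norm affects no Wigner
measure. So we may assume that it is a finite convex combination of localized pure
states. We take their components in the domain of $H_\e^{(n)}$, which lies in
$H^1$ in the Schr\"odinger model. For $\xi\in D$, the operators $a(\xi)$ and
$a^*(\xi)$ preserve the operator domains in the bounded model, and the form
domains $H^1$ in the Schr\"odinger model. On these spaces, as forms,
\begin{equation}\label{comm}
\frac i\e[H_\e,a(\xi)]=-i\big(a(A\xi)+b_\xi^{Wick}\big).
\end{equation}
The operator $f^{Wick}$ is a normal ordered product of creation and annihilation
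operators. By the Leibniz rule, the derivative of $\Tr[\varrho_\e(t)f^{Wick}]$ is
a finite sum of terms
\begin{equation}\label{terms}
-i\,\Tr\big[\varrho_\e(t)\,G_1\big(a(A\xi)+b_\xi^{Wick}\big)G_2\big]
\end{equation}
and of complex conjugates of such terms. Here $G_1$ is a product of creation and
annihilation operators, and $G_2$ is a product of annihilation operators only.

In the Schr\"odinger model, let $G_2$ act on the last variables and the kernel on
the first two. For a localized vector $\Psi=(\psi_n)$, \eqref{wick} then gives
\begin{equation}\label{G2}
|\langle\Psi,G_1b^{Wick}G_2\Psi\rangle|\leq
C\|\Psi\|\Big(\sum_n\|(\tilde b\otimes\Id)\psi_n\|^2\Big)^{1/2}
\end{equation}
for $b=b_\xi$ and for $b=b_\xi-b_\xi^\kappa$. By Lemma~\ref{lm.force}, the terms
\eqref{terms} are bounded in $L^2(0,T)$ uniformly in $\e$. In the bounded model
they are uniformly bounded. Thus the functions $t\mapsto\Tr[\varrho_\e(t)f^{Wick}]$
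are bounded and equicontinuous. Apply Ascoli's theorem and a diagonal extraction
to the monomials built on $(e_j)$. By (W1) and (W2) we obtain the measures
$\mu_t$.

\smallskip\noindent
{\bf b)} In the Schr\"odinger model, apply (W3) to the kernel $|w_{12}|^2$, with
$w$ bounded and even. Fatou's lemma and \eqref{smooth} yield
\[
\int_0^T\!\!\int\|w_{12}z^{\otimes2}\|^2\,d\mu_s(z)\,ds\leq C[w]^2 .
\]
Take $w^2=\min(|V_1|,L)$ with $L\to\infty$ if $d\geq2$, and $w^2=\chi_\eta$ with
$\eta\to0$ if $d=1$. Fatou's lemma gives the first part of \eqref{liou}.

It follows that $b_\xi^\kappa\to b_\xi$ in $L^1(d\mu_s\,ds)$ on $[0,T]$. For
$d\geq2$, \eqref{CS} gives
$|b_\xi-b_\xi^\kappa|\leq C\|\nu_\kappa\|^{1/2}\I^{1/2}$ on $\B_R$. For $d=1$ and
$z\in L^4$, the function
$\tau_uS_\alpha z^{\otimes2}=z(\cdot+u+\frac\alpha2)z(\cdot-\frac\alpha2)$ is
continuous in $\alpha$ with values in $L^2$, and has norm at most $\I(z)^{1/2}$.
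So dominated convergence applies.

\smallskip\noindent
{\bf c)} We pass to the limit in the time integral of \eqref{terms}. Let $g$ be
the product of the symbols of the factors of $G_1$ and $G_2$. For a polynomial $b$
with bounded kernel, \eqref{prod} gives
$G_1b^{Wick}G_2=(gb)^{Wick}+O(\e)$ on localized states. The term containing
$a(A\xi)$ therefore converges by (W2).

In the bounded model, the other term converges by (A2) and
Proposition~\ref{pr.average}. In the Schr\"odinger model, first replace $b_\xi$ by
$b_\xi^\kappa$. By \eqref{G2} and Lemma~\ref{lm.force}, the error is at most
$C\delta(\kappa)^{1/2}$, uniformly in $\e$. Next let $\e\to0$, using
Lemma~\ref{lm.disp}(ii) and Proposition~\ref{pr.average}. Then let $\kappa\to0$,
using b). In both models the limit is $\int_0^t\!\int gb_\xi\,d\mu_sds$. Summing
the terms gives \eqref{liou}.
\end{proof}

\subsection{Convergence toward the mean field dynamics}

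\begin{prop}\label{pr.PR}
Property {\rm(P$_R$)} holds.
\end{prop}
\begin{proof}
Let an $R$-localized family have the Wigner measure $\mu_0$. From any sequence
$\e_k\to0$, extract a subsequence as in Proposition~\ref{pr.liou}. The real and
imaginary parts of the coordinates $\langle e_j,z\rangle$ identify $\B_R$, with its
weak topology, with a compact subset of $\R^\infty$. By \eqref{F1} and
\eqref{liou}, every component of the vector field $-i(Az+F(z))$ is integrable for
$d\mu_sds$ on $[0,T]$. Polynomials are dense in $C^1$ on balls of $\R^k$. Hence
\eqref{liou} extends to smooth functions of finitely many coordinates.

Theorem~\ref{th.sup} now gives a probability measure on continuous curves whose
marginal at time $t$ is $\mu_t$. Almost every curve lies in $\B_R$ at rational
times, hence at all times, and satisfies \eqref{weak}. By Fubini's theorem and
\eqref{liou}, almost every curve also has $\int_0^T\I(z(t))dt<\infty$.
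Proposition~\ref{pr.flow} gives $z(t)=\Phi(t)z(0)$, so that
$\mu_t=\Phi(t)_*\mu_0$. Since the sequence $(\e_k)$ was arbitrary, the whole family
converges.
\end{proof}

This proves Theorem~\ref{th.sing}(ii).

\subsection{General data}

Suppose that (P$_R$) holds for every $R$, and let $(\varrho_\e)$ be tight with
Wigner measure $\mu_0$. For large $R$, let $\varrho_\e^R$ be the normalization of
$1_{\Nb\leq R}\,\varrho_\e1_{\Nb\leq R}$. By tightness,
\[
\delta_R=\sup_\e\|\varrho_\e-\varrho^R_\e\|_{\mathcal L^1}\to0\qquad(R\to\infty).
\]
Any sequence $\e_k\to0$ has a subsequence along which $\varrho_\e^R$ has a Wigner
measure $\mu^R$. By (W4), $\mu^R-\mu_0$ has total variation at most $\delta_R$.
Unitary conjugation preserves the trace norm, and push-forward does not increase
total variation. Therefore (P$_R$) gives
\[
\limsup_{\e\to0}\Big|\Tr[\varrho_\e(t)W(\sqrt2\pi\xi)]
-\int e^{2i\pi\Real\langle\xi,\Phi(t)z\rangle}d\mu_0(z)\Big|\leq2\delta_R .
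\]
Letting $R\to\infty$ proves (P). This is the sufficiency in
Theorems~\ref{th.bounded} and~\ref{th.sing}(i).

\subsection{Necessity of the assumptions}

\begin{prop}
In the bounded model, {\rm(P)} implies {\rm(A2)}.
\end{prop}
\begin{proof}
Let $(\varrho_\e)$ be $R$-localized with Wigner measure $\mu$, and let $\xi\in D$.
Integrating \eqref{comm}, first for regular states and then by density, we get
\[
\int_0^h\Tr[\varrho_\e(s)b_\xi^{Wick}]ds
=i\,\Tr[(\varrho_\e(h)-\varrho_\e)a(\xi)]-\int_0^h\Tr[\varrho_\e(s)a(A\xi)]ds .
\]
By (P) and (W2), the right side converges to its classical counterpart. By
\eqref{weak}, this counterpart equals $\int_0^h\!\int b_\xi(\Phi(s)z)\,d\mu\,ds$.
Now use the second estimate in \eqref{E}, and the bound
$|\Phi(s)z-e^{-isA}z|\leq Cs$ on $\B_R$. We obtain
\[
\limsup_{\e\to0}\Big|\Tr[\varrho_\e(J_hb_\xi)^{Wick}]-\int J_hb_\xi\,d\mu\Big|
\leq Ch^2,
\]
with $C$ independent of the $R$-localized family.

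Fix $t>0$ and put $h=t/k$. Apply this inequality to the $k$ families obtained from
$\varrho_\e$ by the \emph{free} evolution at the times $jh$, $0\leq j<k$. Their
Wigner measures are $(e^{-ijhA})_*\mu$. Since
$J_tb_\xi=\sum_j(J_hb_\xi)\circ e^{-ijhA}$, the corresponding error for $J_tb_\xi$
is at most $Ct^2/k$. Letting $k\to\infty$ shows that $J_tb_\xi$ satisfies
\eqref{conv}.

To separate the degrees, keep the same states and replace $\e$ by $\lambda^2\e$,
with $0<\lambda\leq1$. The Wigner measure is dilated by $\lambda$, and both sides
of \eqref{conv} for $J_tb_{\ell,\xi}$ are multiplied by $\lambda^{2\ell-1}$. Using
$r-1$ different values of $\lambda$, we see that each $J_tb_{\ell,\xi}$ satisfies
\eqref{conv}. It is mf-compact by Lemma~\ref{lm.mf}(ii). Its kernel depends
continuously on $\xi$, so the conclusion extends to all $\xi\in\Z$.
\end{proof}

\begin{prop}
In either model, {\rm(P)} implies that each $\Phi(t)$ is weakly sequentially
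continuous. In the setting of Theorem~\ref{th.sing}(i), this continuity implies
{\rm(A4)}.
\end{prop}
\begin{proof}
The coherent state centred at $z$ has mean density $|z|^2$ and characteristic
function $e^{2i\pi\Real\langle\xi,z\rangle-\e\pi^2|\xi|^2/2}$. Let
$z_k\rightharpoonup z$, and fix $t$ and $\xi$. Apply (P) to the coherent states
centred at each fixed $z_k$. We can then choose $\e_k\downarrow0$ such that the
evolved characteristic function at $\xi$, for the parameter $\e_k$ and the centre
$z_k$, is within $1/k$ of $e^{2i\pi\Real\langle\xi,\Phi(t)z_k\rangle}$. This
diagonal family is tight and has the Wigner measure $\delta_z$. A second use of
(P) gives
$e^{2i\pi\Real\langle\xi,\Phi(t)z_k\rangle}\to
e^{2i\pi\Real\langle\xi,\Phi(t)z\rangle}$. Since $\xi$ is arbitrary and the
sequence is bounded, $\Phi(t)z_k\rightharpoonup\Phi(t)z$.

In the Schr\"odinger model, let $z$ range over a bounded subset of $H^{d+2}$. Then
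$-\Delta z+F(z)$ is bounded in $L^2$. The difference $\rho(t)=\Phi(t)z-z$ solves
\[
i\partial_t\rho=-\Delta\rho+\big(F(z+\rho)-F(z)\big)+\big(-\Delta z+F(z)\big),
\qquad\rho(0)=0 .
\]
By \eqref{stri} and \eqref{lip}, $\|\rho\|_{\Sigma_t}\leq Ct$ for small $t$.
Testing the equation against $\xi\in C_c^\infty$, and using \eqref{lip} and
$\theta\geq2$, we obtain uniformly in $z$
\begin{equation}\label{taylor}
\langle\xi,\Phi(t)z\rangle=\langle\xi,z\rangle
-it\langle\xi,-\Delta z+F(z)\rangle+O(t^{3/2}).
\end{equation}
Take $\phi,\phi'\in C_c^\infty$ and $z_y=\phi+\phi'(\cdot-y)$, so that
$z_y\rightharpoonup\phi$ as $|y|\to\infty$. Weak continuity and \eqref{taylor} give
$\limsup_{|y|\to\infty}|\langle\xi,F(z_y)-F(\phi)\rangle|\leq Ct^{1/2}$ for all
small $t$. So this limit is zero. For large $|y|$ the support of $\phi'(\cdot-y)$
is disjoint from those of $\phi$ and $\xi$, and
\[
\langle\xi,F(z_y)-F(\phi)\rangle=\int|\phi'(x-y)|^2\,(V*(\bar\xi\phi))(x)\,dx .
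\]
Every test function is of the form $\bar\xi\phi$, and $V*(\bar\xi\phi)$ is
uniformly continuous. Letting $|\phi'|^2$ approach the Dirac mass gives (A4).
\end{proof}

This completes the proofs of Theorems~\ref{th.bounded} and~\ref{th.sing}.

\section{Examples}\label{se.ex}

Condition (A2) holds whenever the operators
$(\langle\xi|\otimes\Id)\tilde Q_\ell$ are compact, and in particular in the
setting of \cite{LP}. Dispersion provides further cases. Let $A=-\Delta$ and let
$\tilde Q_\ell$ be multiplication by a bounded, real, symmetric function that tends
to zero as $\max_{i,j}|x_i-x_j|\to\infty$. Then Lemma~\ref{lm.disp}(i) applies to
$b_{\ell,\xi}$ for $\xi\in C_c^\infty$, and (A2) follows by density. As for (A4),
it does not require pointwise decay: it holds for $V(x)=\cos|x|^2$, and it fails
for every nonzero periodic potential.

We now show that $\|\cdot\|_{\mf}$ is the correct norm in (A2), already for
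two-body interactions and $A=0$. Let $\Z=\C e\oplus\bigoplus_{k\geq2}\Z_k$, with
$|e|=1$ and $\dim\Z_k<\infty$. Given contractions $B_k:\bigvee^2\Z_k\to\Z_k$, put
\[
b(z)=\sum_k\langle z_k,B_kz_k^{\otimes2}\rangle,\qquad
Q(z)=2\Real\big(\langle z,e\rangle\,b(z)\big),
\]
where $z_k$ is the component of $z$ in $\Z_k$. Then (A1) holds, $b_e=b$, and
$b_\xi$ is cylindrical for $\xi\in\Z_k$. Hence (A2) holds if and only if $b$ is
mf-compact. We write $\omega_N=N^{-1/2}\sum_if_i\otimes f_i$, where $(f_i)$ is the
canonical basis of $\C^N$.

\medskip\noindent
{\bf Example 1: compactness in operator norm is not necessary.} Take
$\Z_k=\C^{4^k}$ and $B_k=|f_1\rangle\langle\omega_{4^k}|$. The kernel of $b$ is a
partial isometry of infinite rank, so neither it nor its time averages are
compact. Let $b_{\geq j}$ be the sum over $k\geq j$, and let $P$ be the projection
onto the span of the vectors $\omega_{4^k}\in\bigvee^2\Z_k$, $k\geq j$. Denote by
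$P_{1i}$ its action on the factors $1$ and $i$. A direct computation gives
$\|P_{1i}P_{1i'}\|=4^{-j}$ for $i\neq i'$. The norm of a sum of projections is at
most the norm of the matrix formed by the norms of their products. By symmetry,
\[
\beta_n(b_{\geq j})^2\leq\frac1{n+1}\Big\|\sum_{i=2}^{n+2}P_{1i}\Big\|
\leq\frac{1+n4^{-j}}{n+1}.
\]
Thus $\|b_{\geq j}\|_{\mf}\leq2^{-j}$, the polynomial $b$ is mf-compact, and (P)
holds.

\medskip\noindent
{\bf Example 2: weak continuity of the flow is not sufficient.} Fix $k$. For
$1\leq i\leq3k$ let $\mathcal H_i=\bigotimes_{j\neq i}\C^k$, with one factor for
each other index $j\leq3k$, and put $\mathcal K=\bigoplus_i\mathcal H_i$. Let
$E_{ij}\subset\mathcal H_i\otimes\mathcal H_j$ consist of the vectors in which the
factor $j$ of $\mathcal H_i$ and the factor $i$ of $\mathcal H_j$ are in the state
$\omega_k$. Set
\[
E=\bigvee\nolimits^2\mathcal K\cap\bigoplus_{i\neq j}E_{ij}.
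\]
Let $\mathcal M$ be a copy of $E$ and $\Z_k=\mathcal K\oplus\mathcal M$. Define
$B_k$ as the orthogonal projection onto $E$, followed by the identification with
$\mathcal M$.

The projection of $z_i\otimes z_j$ onto $E_{ij}$ has squared norm at most
$|z_i|^2|z_j|^2/k$. Hence $|B_kz^{\otimes2}|\leq k^{-1/2}|z|^2$. It follows that
$b$, and then every $b_\xi$, is a uniform limit on balls of cylindrical
polynomials. So $F$ is weakly sequentially continuous. By Ascoli's theorem in the
weak topology and uniqueness for \eqref{hartree}, so is each $\Phi(t)$.

Now place one copy of $\omega_k$ on every pair $\{i,j\}$. This defines a vector of
$\bigotimes_i\mathcal H_i$. Let $\Omega\in\bigvee^{3k}\mathcal K$ be its
normalized symmetrization. Any two tensor factors of $\Omega$ lie in $E$. By
grouping $2j$ factors into pairs, we may therefore regard $\Omega$ as a unit
vector
\[
\Omega_j\in\bigvee\nolimits^{3k-2j}\mathcal K\otimes\bigvee\nolimits^j\mathcal M
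\subset\Gamma_s(\mathcal K)\otimes\Gamma_s(\mathcal M)=\Gamma_s(\Z_k).
\]
The operator $b^{Wick}$ annihilates a pair in $E$ and creates the corresponding
particle in $\mathcal M$. Thus
\[
b^{Wick}\Omega_j=\e^{3/2}\sqrt{(3k-2j)(3k-2j-1)(j+1)}\;\Omega_{j+1}.
\]
Take $\e=1/k$, and let $\varrho_\e$ be the projection onto
$(\Omega_k+\Omega_{k+1})/\sqrt2$. This family is $2$-localized. Its Wigner measure
is $\delta_0$, because all its particles lie in $\Z_k$. However
$\Tr[\varrho_\e b^{Wick}]\to1/2$. By \eqref{comm} and \eqref{E},
\[
\Tr[\varrho_\e(t)a(e)]=-it/2+O(t^2)+o(1)\qquad(\e\to0).
\]
So (P) fails, although $0$ is a fixed point of a weakly continuous flow. Entangled
particles that are invisible to the Wigner measure create a condensate in the
mode $e$.

\appendix
\section{Wick quantization}\label{app.wick}

We refer to \cite{AN1} and to \cite[Appendix A]{LP}. For $b\in\mathcal P_{p,q}$,
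the operator $b^{Wick}$ vanishes on states with fewer than $p$ particles, and
\begin{equation}\label{wick}
b^{Wick}_{|\bigvee^{n+p}\Z}=\gamma_n\,\Sy_{n+q}(\tilde b\otimes\Id^{\otimes n}),
\qquad\gamma_n=\e^{(p+q)/2}\frac{\sqrt{(n+p)!\,(n+q)!}}{n!}.
\end{equation}
In particular $\langle\xi,z\rangle^{Wick}=a(\xi)$. The composition formula implies,
for polynomials of fixed degrees,
\begin{equation}\label{prod}
\|(b_1^{Wick}b_2^{Wick}-(b_1b_2)^{Wick})1_{\Nb\leq R}\|
\leq C\e\|\tilde b_1\|\|\tilde b_2\| .
\end{equation}

\section{Wigner measures}\label{app.wig}

\begin{description}
\item[(W1)] Every $R$-localized sequence has a subsequence with a Wigner measure,
which is carried by $\B_R$ \cite[Theorem 6.2]{AN1}.
\item[(W2)] If a localized family has the Wigner measure $\mu$, then
$\Tr[\varrho_\e b^{Wick}]\to\int b\,d\mu$ whenever $\tilde b$ is compact
\cite[Corollary 6.14]{AN1}. A measure on $\B_R$ is determined by the integrals of
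the monomials with vectors in $D$. So, by (W1), convergence of the corresponding
expectations implies that the family has a Wigner measure, and identifies it.
\item[(W3)] In the situation of (W2), if $b\in\mathcal P_{p,p}$ and
$\tilde b\geq0$, then $\int b\,d\mu\leq\liminf\Tr[\varrho_\e b^{Wick}]$. To see
this, apply (W2) to $\tilde b^{1/2}P\tilde b^{1/2}\leq\tilde b$ and let the finite
rank projection $P$ increase to the identity.
\item[(W4)] If two families with Wigner measures $\mu,\mu'$ stay at trace distance
at most $\delta$, then $\mu-\mu'$ has total variation at most $\delta$ (compare
\cite{AN2,AN3}). Indeed, their Husimi measures on $P_j\Z$ are at distance at most
$\delta$, and by L\'evy's theorem they converge narrowly to the projections of
$\mu$ and $\mu'$. The bound passes to this limit, and then to $j\to\infty$.
\end{description}

\section{Transport equation and dispersive estimates}

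\begin{thm}[{\cite[Theorem 7.1]{AT}}]\label{th.sup}
Let $(\mu_t)_{t\in[0,T]}$ be Borel probability measures on $\R^\infty$, and let
$\mathbf v=(\mathbf v^j)$ be a Borel vector field with
$\int_0^T\!\int|\mathbf v^j|\,d\mu_t\,dt<\infty$ for every $j$. Assume that
\[
\int f\,d\mu_t=\int f\,d\mu_0
+\int_0^t\!\!\int\sum_j\mathbf v^j\partial_jf\,d\mu_s\,ds
\]
for all $t$ and all smooth functions $f$ of finitely many coordinates which are
bounded together with their gradients. Then there is a probability measure on
$C([0,T];\R^\infty)$ with time marginals $\mu_t$, concentrated on curves whose
coordinates are absolutely continuous and satisfy $\dot x^j=\mathbf v^j(x)$ almost
everywhere.
\end{thm}

With the notation of Section~\ref{se.dyn}, the solution of
$i\partial_tz=-\Delta z+f_1+f_2$ satisfies the Strichartz estimate
\begin{equation}\label{stri}
\|z\|_{\Sigma_h}\leq C\big(\|z(0)\|_2+\|f_1\|_{L^{\theta'}([0,h];Y')}
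+\|f_2\|_{L^1([0,h];L^2)}\big),
\end{equation}
with $C$ independent of $h$. See \cite[Theorems 1.2 and 10.1]{KT}; the second of
these theorems gives the Lorentz endpoint. We also use the local smoothing
estimate \cite{CS}
\begin{equation}\label{local}
\|\zeta e^{it\Delta}\phi\|_{L^2([0,h];L^2)}\leq C_{\zeta,h}\|\phi\|_{H^{-1/2}}
\qquad(\zeta\in C_c^\infty),
\end{equation}
and its sharp one-dimensional form \cite{KPV}
\begin{equation}\label{kpv}
\sup_{u\in\R}\int_\R|(e^{it\partial^2}\phi)(u)|^2dt
\leq C\int_\R\frac{|\hat\phi(k)|^2}{|k|}\,dk .
\end{equation}

\begin{thebibliography}{99}\small
\bibitem{AT} L.~Ambrosio, D.~Trevisan, Well-posedness of Lagrangian flows and
continuity equations in metric measure spaces, \emph{Anal. PDE} 7 (2014).
\bibitem{AB} Z.~Ammari, S.~Breteaux, Propagation of chaos for many-boson systems
in one dimension with a point pair-interaction, \emph{Asymptot. Anal.} 76 (2012).
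\bibitem{AL} Z.~Ammari, Q.~Liard, On uniqueness of measure-valued solutions to
Liouville's equation of Hamiltonian PDEs, \emph{Discrete Contin. Dyn. Syst.} 38
(2018).
\bibitem{AN1} Z.~Ammari, F.~Nier, Mean field limit for bosons and infinite
dimensional phase-space analysis, \emph{Ann. Henri Poincar\'e} 9 (2008).
\bibitem{AN2} Z.~Ammari, F.~Nier, Mean field propagation of Wigner measures and
BBGKY hierarchies for general bosonic states, \emph{J. Math. Pures Appl.} 95
(2011).
\bibitem{AN3} Z.~Ammari, F.~Nier, Mean field propagation of infinite-dimensional
Wigner measures with a singular two-body interaction potential, \emph{Ann. Sc.
Norm. Super. Pisa Cl. Sci.} 14 (2015).
\bibitem{CSW} M.~Christandl, N.~Schuch, A.~Winter, Entanglement of the
antisymmetric state, \emph{Comm. Math. Phys.} 311 (2012).
\bibitem{CS} P.~Constantin, J.-C.~Saut, Local smoothing properties of dispersive
equations, \emph{J. Amer. Math. Soc.} 1 (1988).
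\bibitem{DPS} A.~Doherty, P.~Parrilo, F.~Spedalieri, Complete family of
separability criteria, \emph{Phys. Rev. A} 69 (2004).
\bibitem{FKS} J.~Fr\"ohlich, A.~Knowles, S.~Schwarz, On the mean-field limit of
bosons with Coulomb two-body interaction, \emph{Comm. Math. Phys.} 288 (2009).
\bibitem{Hep} K.~Hepp, The classical limit for quantum mechanical correlation
functions, \emph{Comm. Math. Phys.} 35 (1974).
\bibitem{Hon} Y.~Hong, Strichartz estimates for $N$-body Schr\"odinger operators
with small potential interactions, \emph{Discrete Contin. Dyn. Syst.} 37 (2017).
\bibitem{Hot} M.~Hott, Convergence rate towards the fractional Hartree-equation
with singular potentials in higher Sobolev norms, arXiv:1805.01807.
\bibitem{IO} R.~Iorio, M.~O'Carroll, Asymptotic completeness for multi-particle
Schroedinger Hamiltonians with weak potentials, \emph{Comm. Math. Phys.} 27
(1972).
\bibitem{KT} M.~Keel, T.~Tao, Endpoint Strichartz estimates, \emph{Amer. J.
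Math.} 120 (1998).
\bibitem{KPV} C.~Kenig, G.~Ponce, L.~Vega, Oscillatory integrals and regularity
of dispersive equations, \emph{Indiana Univ. Math. J.} 40 (1991).
\bibitem{KP} A.~Knowles, P.~Pickl, Mean-field dynamics: singular potentials and
rate of convergence, \emph{Comm. Math. Phys.} 298 (2010).
\bibitem{LNR} M.~Lewin, P.~T.~Nam, N.~Rougerie, Derivation of Hartree's theory for
generic mean-field Bose systems, \emph{Adv. Math.} 254 (2014).
\bibitem{Lia} Q.~Liard, On the mean-field approximation of many-boson dynamics,
\emph{J. Funct. Anal.} 273 (2017).
\bibitem{LP} Q.~Liard, B.~Pawilowski, Mean field limit for bosons with compact
kernels interactions by Wigner measures transportation, \emph{J. Math. Phys.} 55
(2014); arXiv:1402.4261.
\bibitem{Ros} M.~Rosenzweig, The mean-field limit of the Lieb--Liniger model,
arXiv:1912.07585.
\bibitem{Rou} C.~Rouffort, On the general principle of the mean-field
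approximation for many-boson dynamics, arXiv:1809.01450.
\bibitem{Spo} H.~Spohn, Kinetic equations from Hamiltonian dynamics: Markovian
limits, \emph{Rev. Modern Phys.} 52 (1980).
\bibitem{Yaj} K.~Yajima, Boundedness of energy for $N$-body Schr\"odinger
equations with time dependent small potentials, arXiv:2403.07400.
\end{thebibliography}
\end{document}
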